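\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Sharp Rates for Berry's Model]{Sharp Rates of Convergence for Local Functionals of Berry's Random Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exact order of the total variation distance from the normal law is determined for integrals of Hermite polynomials of Berry's random wave over large balls, in every degree and dimension. The same upper bounds are proved for observables of locally bounded variation, up to a factor $\sqrt{\log R}$ in one planar case. This gives the rate $R^{-(d-1)/2}$ for excursion volumes at nonzero levels, optimal at all but at most two of them, and the rates $R^{-1}$ and $R^{-2}$ for the defect in dimensions 2 and 3.
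\end{abstract}

\maketitle

\section{Introduction}

Berry's random wave \cite{Berry} on $\R^d$, $d\geq2$, at unit frequency, is the centered Gaussian field $u$ with
\[
E[u(x)u(y)]=C(x-y),\qquad C(x)=\int_{S^{d-1}}e^{ix\cdot\theta}d\sigma(\theta),
\]
where $\sigma$ is the uniform probability on the sphere. This note studies how fast the local functionals
\[
F(R)=\int_{B_R}f(u(x))dx,\qquad h(q,R)=\int_{B_R}H_q(u(x))dx
\]
become Gaussian as the radius of the ball $B_R$ grows. Here $H_q$ is the $q$-th Hermite polynomial. If $N$ is a standard Gaussian variable and $a_q=E[f(N)H_q(N)]$, the Wiener chaos expansion of $F(R)$ is $\sum_q a_qh(q,R)/q!$. By \cite{NPR,GMT},
\begin{equation}\label{eq:var}
\var h(q,R)\asymp\begin{cases}
R^{d+1},& q=2,\\
R^2\log R,& (q,d)=(4,2),\\
R^d,&\text{all other }q\geq3.
\end{cases}
\end{equation}

Central Limit Theorems for $h(q,R)$ and $F(R)$ were proved in \cite{NPR,MN} and completed by Grotto \cite{Grotto}, who settled the case $q=3$, $d=2,3$. The main theorem of \cite{Grotto} gives no rate. The results below supply one. Write $\Delta_{TV}(X)$ and $\Delta_W(X)$ for the total variation and 1-Wasserstein distances between $(X-EX)/\sqrt{\var X}$ and $N$.

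\begin{theorem}\label{thm:hermite}
For all $q\geq2$ and $d\geq2$, as $R\to\infty$,
\[
\Delta_{TV}(h(q,R))\asymp\begin{cases}
R^{-(d-1)/2},& q=2,\\
(\log R)^{-3/2},& (q,d)=(4,2),\\
R^{-3/2}\log R,& (q,d)=(4,3),\\
R^{-d/2},&\text{all other even }q,\\
R^{-(d-1)},& q\text{ odd}.
\end{cases}
\]
\end{theorem}

For $q=3$, $d=2,3$, this follows from the contraction asymptotics of \cite{Grotto} and the optimal fourth moment theorem of Nourdin and Peccati \cite{NP15}. The latter concerns a fixed chaos, whereas geometric functionals have discontinuous $f$ and infinite expansions. The main result covers these as well. Call $f$ \emph{admissible} if it has locally bounded variation and its variation on $[-t,t]$ grows at most polynomially in $t$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and let $f$ be admissible with $a_q\neq0$ for some $q\geq2$. As $R\to\infty$, both $\Delta_{TV}(F(R))$ and $\Delta_W(F(R))$ are bounded by a constant times
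\begin{itemize}
\item[(a)] $R^{-(d-1)/2}$, if $a_2\neq0$;
\item[(b)] $(\log R)^{-3/2}$, $R^{-3/2}\log R$, $R^{-d/2}$ for $d=2$, $d=3$, $d\geq4$ respectively, if $a_2=0\neq a_4$;
\item[(c)] $R^{-d/2}$, if $a_2=a_4=0$, with an extra factor $\sqrt{\log R}$ when $d=2$ and $a_6\neq0$;
\item[(d)] $R^{-(d-1)}+|a_1|R^{-(d+1)/2}$, if $f$ is odd.
\end{itemize}
\end{theorem}

By Theorem \ref{thm:hermite}, each of these bounds is attained in its class, except possibly for the extra factor in (c) and, when $d\geq4$, the second term in (d). I do not know whether the factor in (c) is ever needed. As an application, consider the excursion volume and the defect,
\[
\mathcal A(t,R)=|\{x\in B_R:u(x)>t\}|,\qquad \mathcal D(R)=\int_{B_R}\operatorname{sign}u(x)\,dx.
\]

\begin{theorem}\label{thm:geom}
For $t\neq0$, $\Delta_{TV}(\mathcal A(t,R))\lesssim R^{-(d-1)/2}$. The reverse inequality holds if $|t|\geq\sqrt3$, and there is at most one value of $|t|>0$ for which the distance is $o(R^{-(d-1)/2})$. The defect satisfies $\Delta_{TV}(\mathcal D(R))\lesssim R^{-1}$ for $d=2$, and $\Delta_{TV}(\mathcal D(R))\lesssim R^{-(d+1)/2}$ for $d\geq3$.
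\end{theorem}

No lower bound is claimed for the defect.

For random spherical harmonics, upper bounds on the rate are known in Wasserstein distance \cite{MW,MR,Rossi}, and in total variation for regular $f$ \cite{CGR}. Total variation versions of the Breuer--Major theorem \cite{NZ,NNP,ADP} assume that $f$ has a weak derivative and that a suitable power of the covariance is summable. Edgeworth expansions in total variation are available on finite sums of chaoses \cite{Man}.

The proof uses Stein's equation twice, as in \cite{NP15}, starting from the divergence representation used in \cite{NZ}. The remainder is measured in a Malliavin--Sobolev norm of order $-1$, which tolerates jumps of $f$. This leads to correlation functions of at most six points. Section \ref{sec:cluster} reduces them to small diagrams, and Sections \ref{sec:op} and \ref{sec:diag} bound these by operator norms, so that the oscillations of $C$ are retained. Grouping points into clusters is borrowed from work on zeros of Gaussian fields \cite{AL,AGLS}, and the link with short random walks from \cite{GMT}.

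Throughout, $R$ is large, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\nu=d/2-1$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $R$. It is convenient to set
\[
\ell=\begin{cases}\log R,&d=2,\\1,&d\geq3,\end{cases}\qquad
\gamma_q=\begin{cases}R,&q=2,\\ \ell,&q=4,\\1,&\text{otherwise},\end{cases}\qquad
\tau=\begin{cases}R^3,&d=2,\\R^3\log R,&d=3,\\R^d,&d\geq4.\end{cases}
\]

\section{Extension Operators}\label{sec:op}

Let $Q_R(\xi)=\int_{B_R}e^{i\xi\cdot x}dx$. The decay of Bessel functions gives $|C(x)|\lesssim\langle x\rangle^{-(d-1)/2}$, and $|Q_R(\xi)|\lesssim R^{(d-1)/2}$ for $|\xi|\geq1/2$. Let $\mu_k=\sigma^{*k}$, with density $\rho_k$ for $k\geq2$. The bound
\begin{equation}\label{eq:balls}
\mu_k(B(\xi,r))\lesssim r^{d-1}
\end{equation}
holds for $k=1$, hence uniformly in $k$. Write $\mu_k=\mu_k'+\mu_k''$, where $\mu_k''$ is the restriction to $\{\dist(|p|,k+2\Z)\leq1/4\}$.

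\begin{lemma}\label{lem:dens}
Each $\mu_k'$ has a bounded density, and $\rho_2\in L^{3/2}$. For $k\geq3$, $\rho_k$ is bounded unless $d=2$ and $k\in\{3,4\}$, in which case $\rho_k(p)\lesssim\log(2+1/\dist(|p|,k+2\Z))$.
\end{lemma}

\begin{proof}
We have $\mu_1'=0$ and $\rho_2(p)=c_d|p|^{-1}(4-|p|^2)^{(d-3)/2}\one_{|p|<2}$. If $d\geq3$, then $\rho_3(p)\lesssim\int|p-\theta|^{-1}d\sigma(\theta)\lesssim1$, and further convolutions stay bounded. If $d=2$ and $k\geq5$, then $C^k\in L^1$.

Let $d=2$ and $k\in\{3,4\}$. For $t\geq1$, $J_0(t)^k=t^{-k/2}\sum_mc_me^{imt}+O(t^{-k/2-1})$, with $|m|\leq k$ and $m\in k+2\Z$. Invert the Fourier transform in polar coordinates $(t,\varphi)$. The region $t\leq1$ and the error term contribute $O(1)$. The other terms are integrals $\int_1^Tt^{1-k/2}e^{i\lambda t}dt$ with $\lambda=m-|p|\cos\varphi$. Uniformly in $T$, these are $O(|\lambda|^{-1/2})$ for $k=3$ and $O(\log(2+1/|\lambda|))$ for $k=4$. Integration in $\varphi$ gives the claim.
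\end{proof}

Define $U_k:L^2(\mu_k)\to L^2(B_R)$ by $U_kb(x)=\int b(p)e^{ip\cdot x}d\mu_k(p)$. Then $T_k=U_kU_k^*$ is the positive operator on $L^2(B_R)$ with kernel $C(x-y)^k$.

\begin{lemma}\label{lem:op}
\begin{itemize}
\item[(i)] $\|T_k\|\lesssim R$ uniformly in $k$. Moreover $\|T_k\|\lesssim\ell$ for $k=3,4$, and $\|T_k\|\lesssim1$ for $k\geq5$.
\item[(ii)] For $r,r'\geq1$, $\|U_{r'}^*U_r\|\lesssim R^{1/2}$, with the following exceptions. The bound is $R$ if $r=r'\leq2$, and $(R\ell)^{1/2}$ if $\{r,r'\}$ is $\{1,3\}$ or $\{2,4\}$.
\item[(iii)] If $|\xi|\in\{0,1\}$ and $|b|\leq1$, then $\|U_k(b\,Q_R(\cdot-\xi))\|_2\lesssim R^{d/2}\gamma_{k+|\xi|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Majorize $\one_{B_R}$ by $\chi(\cdot/R)$, where $\chi\geq0$ is a Schwartz function with Fourier support in the unit ball. Schur's test gives $\|T_k\|\lesssim R^d\sup_\xi\mu_k(B(\xi,1/R))$. Now (i) follows from \eqref{eq:balls} and Lemma \ref{lem:dens}.

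If $r+r'$ is even, (ii) follows from (i). If it is odd, split $U_k=U_k'\oplus U_k''$ according to $\mu_k=\mu_k'+\mu_k''$. By Plancherel $\|U_k'\|\lesssim1$, so only $(U_{r'}'')^*U_r''$ remains. Decompose it in spherical harmonics. In degree $m$ it is an integral operator in the radii $t_1,t_2$. Up to a constant depending only on $d$, its kernel is $(t_1t_2)^{-\nu}$ times Lommel's integral
\begin{multline*}
\int_0^RJ_\mu(t_1t)J_\mu(t_2t)\,t\,dt\\
=R\,\frac{t_1J_{\mu+1}(t_1R)J_\mu(t_2R)-t_2J_\mu(t_1R)J_{\mu+1}(t_2R)}{t_1^2-t_2^2},\qquad\mu=m+\nu.
\end{multline*}
By parity, $|t_1-t_2|\geq1/2$ on the supports. Landau's inequality $|J_\mu(t)|\leq t^{-1/3}$, valid for all $\mu\geq0$ \cite{Landau}, then bounds the kernel by a constant times $R^{1/3}(t_1t_2)^{-\nu-1/3}$. Since $2\nu+2/3<d-1$, \eqref{eq:balls} shows that the Hilbert--Schmidt norm in each degree is $O(R^{1/3})$, uniformly in $m$.

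For (iii), note that $Q_R(\cdot-\xi)=U_k^*(e^{i\xi\cdot x})$. The norm is thus at most $\|T_k\||B_R|^{1/2}$, which suffices when $k+|\xi|$ is even. When it is odd, $\mu_k'$ contributes $O(R^{d/2})$ by Plancherel. On the support of $\mu_k''$ we have $|p-\xi|\geq3/4$, so this part contributes $O(R^{1/2}R^{(d-1)/2})$.
\end{proof}

\begin{lemma}\label{lem:trace}
For $1\leq i\leq j\leq k$,
\[
|\tr T_iT_jT_k|\lesssim\begin{cases}R^d\gamma_{j+1}\gamma_{k+1},&i=1,\\ \tau,&i=j=2,\\ R^d,&i\geq2,\ j\geq3.\end{cases}
\]
\end{lemma}

\begin{proof}
For $i=1$ the trace equals $\int\langle T_ke^{i\theta\cdot x},T_je^{i\theta\cdot x}\rangle d\sigma(\theta)$, and Lemma \ref{lem:op}(iii) applies. For $i=j=2$ it is at most a constant times
\[
R^d\int_{B_{2R}^2}\big(\langle x\rangle\langle y\rangle\langle x-y\rangle\big)^{1-d}dxdy.
\]
This integral is $O(R)$ for $d=2$, by scaling. For $d\geq3$, integration in $y$ leaves $O(\int_{B_{2R}}\langle x\rangle^{3-2d}dx)$. In the last case, interpolation between $p=1$ and $p=\infty$ gives the Schatten norm bound $\|T_k\|_{p}\lesssim R^{d/p}\|\rho_k\|_{L^p}$. Apply H\"older's inequality with exponents $3/2,6,6$ and Lemma \ref{lem:dens}.
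\end{proof}

\section{Open Diagrams}\label{sec:diag}

Fix a constant $M$. An \emph{edge kernel} is a function $K(x)=\int a(\theta)e^{i\theta\cdot x}d\sigma(\theta)$ such that $|a|\leq M$ and $|K(x)|\leq M\langle x-x_0\rangle^{-(d-1)/2}$ for some $x_0$. This class is invariant under translations and under $x\mapsto-x$.

An \emph{open diagram} is a connected loopless multigraph with a bounded number of edges and of \emph{legs} (half-edges). Each edge $e$ carries an edge kernel $K_e$. Each vertex $v$ has an integer \emph{size} at least $1$, and a weight $w_v$ which is the indicator of a subset of $B_R$. Some vertices may be \emph{pinned}. A vertex is \emph{open} if it is pinned or has a leg, and \emph{simple} if it is unpinned and of size one. We require that:
\begin{itemize}
\item at least one vertex is open;
\item simple vertices have weight $\one_{B_R}$, and edges between them have kernel $C$;
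\item the degree $q$ of a simple vertex, legs included, satisfies $a_q\neq0$.
\end{itemize}
If the leg $l$ is attached to $v(l)$, the \emph{norm} of the diagram is the $L^2$ norm of
\[
\int\prod_vw_v(z_v)\prod_{e=vv'}K_e(z_v-z_{v'})\prod_le^{i\theta_l\cdot z_{v(l)}}\prod_{v\text{ unpinned}}dz_v
\]
with respect to $dz_v$ for pinned $v$ and $d\sigma(\theta_l)$ for the legs. Let $\NN_n$ be the supremum of the norms of diagrams of total size $n$. Put $\ell_6=\ell$ if $a_6\neq0$, and $\ell_6=1$ otherwise.

\begin{proposition}\label{prop:diag}
\begin{itemize}
\item[(a)] For any $f$, $\NN_2^2\lesssim R^{d+3}$.
\item[(b)] If $a_2=0$, then $\NN_2^2\lesssim R\tau$ and $\NN_3\lesssim\tau$.
\item[(c)] If $a_2=a_4=0$, then $\NN_2^2\lesssim R^{d+1}$ and $\NN_3\lesssim R^{d/2+1}\ell_6^{1/2}+\one_{a_1\neq0}R^{d-1/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write each $K_e$ as an integral over $\sigma$, and order the vertices. Suppose that $v$ has $r$ edges to earlier vertices, and $r'$ other edges and legs. Integration in $z_v$ is an operator $L^2(\sigma^r)\to L^2(\sigma^{r'})$, tensored with the identity in the remaining variables. Up to reflections $\theta\mapsto-\theta$, its kernel depends only on the sums of the incoming and of the outgoing variables. Its norm is therefore $\|U_{r'}^*w_vU_r\|$, where $U_0$ is read as the function $\one_{B_R}$. A pinned vertex keeps $z_v$ as an output variable, and the norm is $\|w_vU_r\|$. Call this norm the \emph{cost} of $v$. The symbols $a$ of the edges act as bounded multipliers, so the norm of the diagram is at most a constant times the product of the costs.

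We only use orders in which $r\geq1$ for every vertex but the first, and $r'\geq1$ for every unpinned vertex. Lemma \ref{lem:op} bounds the costs as follows.
\begin{center}
\begin{tabular}{l|ccc}
&any vertex&pinned&simple of degree $q$\\ \hline
first&$R^{(d+1)/2}$&$R^{d/2}$&$R^{d/2}\gamma_q^{1/2}$\\
later&$R$&$R^{1/2}$&Lemma \ref{lem:op}(ii)
\end{tabular}
\end{center}
A diagram with one vertex has norm $O(R^{(d+1)/2})$, which is acceptable in all cases.

\emph{Size two, two vertices.} Placing an open vertex last proves (a). Assume $a_2=0$. Call the last vertex \emph{heavy} if it is simple and either $r=r'=2$, or we are in case (c) with $d=2$ and $\{r,r'\}=\{2,4\}$. If it is not heavy, the squared norm is $O(R^{d+1}\ell^2)=O(R\tau)$ in case (b), and $O(R^{d+1})$ in case (c).

If it is heavy, then $a_r=0$. So the other vertex is open too, and the order can be reversed. If the last vertex is heavy in both orders, the two vertices have the same $r'$, and the squared norm is $\tr(T_rT_{r'})^2$. Now $\tr T_2^4\leq\|T_2\|\tr T_2^3\lesssim R\tau$ by Lemma \ref{lem:trace}. For $d=2$, $\tr(T_2T_4)^2\leq\|T_4\|^2\tr T_2^2\lesssim R^2\log^3R$.

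\emph{Size three.} A later vertex of size one costs $O(\Omega)$, with $\Omega=R$ in case (b) and $\Omega=(R\ell_6)^{1/2}$ in case (c). If there are two vertices, place an open one last. The norm is $O(R^{(d+1)/2}\Omega)$ if the last vertex has size one. Otherwise it is $O(R^{d/2+1}\ell^{1/2})$ in case (b) and $O(R^{d/2+1})$ in case (c).

If there are three vertices and some open vertex can be removed without disconnecting the other two, place it last. The other two form an open diagram of size two, so the norm is $O(\NN_2\Omega)$. These bounds suffice, because $\tau\geq\max(R^3,R^d)$.

There remains a path in which only the middle vertex is open. Its ends are simple, of degrees $k\leq k'$. Integrating them out gives functions $\psi,\psi'$ of the middle position, and the norm is $O(R^{1/2}\|\psi\psi'\|_{L^2(B_R)})$. A product of $k$ edge kernels is the Fourier transform of $b\mu_k$ with $b$ bounded. Hence $\|\psi\|_2\lesssim R^{d/2}\gamma_k$ by Lemma \ref{lem:op}(iii). If $k'\geq3$, H\"older's inequality gives
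\[
\|\psi'\|_\infty\lesssim\int_{B_R}\langle x\rangle^{-3(d-1)/2}dx\lesssim R^{1/2},
\]
so the norm is $O(R^{d/2+1}\gamma_k)$, as required. Otherwise $k=k'=1$ and $a_1\neq0$. Then $\psi$ and $\psi'$ are edge kernels times the value of $Q_R$ on the unit sphere, so $\|\psi\psi'\|_2\lesssim R^{d-1}\ell^{1/2}$. The norm is $O(R^{d-1/2})$ for $d\geq3$, and $O(R^2)$ for $d=2$.
\end{proof}

\section{Cluster Expansion}\label{sec:cluster}

In this section $a_0=0$, and $f$ is smooth with derivatives of polynomial growth. The constants depend on $f$ only through the numbers $A,m$ in the bound
\begin{equation}\label{eq:BV}
|f(0)|+\int_{-t}^t|f'|\leq A(1+t)^m,\qquad t\geq0.
\end{equation}
Let $g(t)=e^{t^2/2}\int_t^\infty f(r)e^{-r^2/2}dr=\sum_{q\geq1}a_qH_{q-1}(t)/q!$, so that $f=tg-g'$. The functions $f,g,g'$ have polynomial growth, controlled by \eqref{eq:BV}.

Write $u(x)=W(e_x)$, where $e_x(\theta)=e^{ix\cdot\theta}$ and $W$ is isonormal on the Hermitian functions in $L^2(\sigma)$. Let $D$ and $\delta$ be the Malliavin derivative and divergence \cite{NP12}. Then $F=F(R)=\delta(V)$ with $V=\int_{B_R}g(u(x))e_xdx$. Set
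\begin{align*}
\Gamma&=\langle DF,V\rangle=\int_{B_R^2}C(x-y)g(u(x))f'(u(y))\,dxdy,\\
Z&=\langle D\Gamma,V\rangle=\int_{B_R^3}C(x-y)g(u(z))\big[C(x-z)g'(u(x))f'(u(y))\\
&\hspace{5.2cm}+C(y-z)g(u(x))f''(u(y))\big]dxdydz.
\end{align*}
Let $u'=W'(e_\cdot)$ be an independent copy of $u$, and $u_\zeta=\zeta u+\sqrt{1-\zeta^2}u'$. If $Z_q$ are the chaos components of $Z$, Mehler's formula gives
\[
\|Z\|_-^2:=\sum_{q\geq1}\frac{EZ_q^2}{q+1}=\int_0^1\cov(Z(u),Z(u_\zeta))\,d\zeta.
\]

\begin{proposition}\label{prop:cluster}
For a suitable $M$, $\var\Gamma\lesssim\NN_2^2$ and $\|Z\|_-\lesssim\NN_3$. Moreover,
\begin{multline}\label{eq:third}
EF^3=\sum_{0\leq i,j,k\leq4}\frac{a_{i+j}a_{j+k}a_{k+i}}{i!\,j!\,k!}\int_{B_R^3}C(x-y)^iC(y-z)^jC(z-x)^kdxdydz\\
+O\Big(R^d\max_{q:\,a_q\neq0}\gamma_q\Big).
\end{multline}
\end{proposition}

To treat nearby points we need a Bernstein inequality that stays uniform when they collide. Its proof is the Bautin ideal argument, as in \cite{FY}.

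\begin{lemma}\label{lem:bern}
Fix $n,L,m$. Every sum $a(\theta)=\sum_{j\leq n}c_je^{ix_j\cdot\theta}$ with $|x_j|\leq L$ satisfies $\|a\|_{C^m(S^{d-1})}\lesssim\|a\|_{L^2(\sigma)}$, uniformly in $c$ and $x$.
\end{lemma}

\begin{proof}
Let $(Y_i)$ be an orthonormal basis of spherical harmonics, ordered by degree. The coefficients $\Phi_i(c,x)=\langle a,Y_i\rangle$ are entire in $(c,x)$. They decay faster than any power of $i$, locally uniformly. Fix a point. The ring of holomorphic germs there is Noetherian, so finitely many $\Phi_1,\dots,\Phi_I$ generate the ideal of all the $\Phi_i$.

By Cartan's theorem \cite[Section II.D]{GR}, the point has bounded neighbourhoods $\mathcal U'\subset\mathcal U$ with the following property. Every entire function $\Phi$ whose germ is in the ideal equals $\sum_{j\leq I}b_j\Phi_j$ on $\mathcal U'$, with $\sup_{\mathcal U'}|b_j|\lesssim\sup_{\mathcal U}|\Phi|$. Hence on $\mathcal U'$, for every $p$,
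\[
|\Phi_i|\lesssim_p i^{-p}\sum_{j\leq I}|\Phi_j|\lesssim i^{-p}\|a\|_{L^2(\sigma)}.
\]
Since $\|Y_i\|_{C^m}$ grows polynomially, the inequality holds on $\mathcal U'$. Cover the compact set $\{|c|=1,\ |x_j|\leq L\}$ and use homogeneity in $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cluster}]
The quantities $EF^3$, $E[\Gamma(u)\Gamma(u_\zeta)]$ and $E[Z(u)Z(u_\zeta)]$ are finite sums of integrals
\[
I(\zeta)=\int_{B_R^n}\prod_{ij\in\mathcal E}C(x_i-x_j)\;E\Big[\prod_{i=1}^n\varphi_i(X_i)\Big]dx,
\]
with $n=3,4,6$ respectively. For $n=3$, $\mathcal E$ is empty, $\varphi_i=f$ and $X_i=u(x_i)$. For $n=4,6$ the indices form two \emph{halves}, each connected by the edges of $\mathcal E$. We have $X_i=u(x_i)$ in the first half and $X_i=u_\zeta(x_i)$ in the second. We must bound $I(1)-I(0)$ for $n=4$, and $\int_0^1|I(\zeta)-I(0)|d\zeta$ for $n=6$. In all cases
\begin{equation}\label{eq:degree}
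E\varphi_i^{(k)}(N)\ \text{ is a multiple of }\ a_{k+\deg_{\mathcal E}(i)}.
\end{equation}

\emph{Step 1: blocks.} Take scales $1=L_0<\dots<L_{16}$ with $L_{k+1}>2L_k$, to be chosen inductively. There are at most 15 distances $|x_i-x_j|$, so there is a least $k$ such that none lies in $[L_k,L_{k+1})$. The points then split into \emph{blocks} of diameter less than $L_k$, at mutual distances at least $L_{k+1}$.

Fix $k$ and this partition. Let $z_P$ be the first point of the block $P$, and let $y$ collect the positions of all points relative to the first point of their block. The indicator of the corresponding set of configurations is
\[
\chi(y)\prod_{\{P,P'\}}\chi_{PP'},\qquad\chi_{PP'}=\one\{\dist(P,P')\geq L_{k+1}\},
\]
where $\chi$ is the indicator of a bounded set. Indeed, the minimality of $k$ only concerns distances inside blocks. The partition into single points occurs only for $k=0$.

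\emph{Step 2: expansion.} Let $\Sigma_\zeta$ be the covariance matrix of $X$, with the entries between different blocks replaced by zero. Then $\Sigma_\zeta=\zeta\Sigma_1+(1-\zeta)\Sigma_0$. The function $\det\Sigma_1$ is real analytic in $y$, and tends to $1$ as the points separate, so it is nonzero almost everywhere. If $\lambda$ is the least eigenvalue of $\Sigma_1$, then $\Sigma_\zeta\geq\lambda$, because $\Sigma_0$ is a direct sum of principal submatrices of $\Sigma_1$.

Gram--Schmidt applied to $(X_i)_{i\in P}$ gives a standard Gaussian vector $\xi_P$. Its coordinates have the form $W(e_{z_P}a)+W'(e_{z_P}a')$, where $a,a'$ are sums as in Lemma \ref{lem:bern}, with $L=L_k$ and $L^2$ norm at most $1$. By that lemma and stationary phase, the covariance of a coordinate of $\xi_P$ with one of $\xi_{P'}$ is $K(z_P-z_{P'})$, where $K$ is an edge kernel with $x_0=0$. Its constant $M$ depends only on $d$ and $L_k$.

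Let $\mathbf K$ be the matrix of these covariances, with zero diagonal blocks. Let $m_{\mathbf K}(\xi)$ be the density of the Gaussian law with covariance $\mathrm{Id}+\mathbf K$ relative to the standard one, and let $E_0$ be expectation under the latter. There is an absolute $\eta>0$ such that $m_{\mathbf K}$ is holomorphic in the entries of $\mathbf K$ on the closed polydisc of radius $\eta$. Decreasing $\eta$, it and its $\xi$-derivatives up to order four are $O(e^{|\xi|^2/16})$ there. Choose $L_{k+1}$ so that $ML_{k+1}^{-1/2}\leq\eta/2$. Cauchy's estimates give
\begin{gather*}
E\prod_i\varphi_i(X_i)=\sum_\alpha c_\alpha\mathbf K^\alpha,\qquad|c_\alpha|\leq\eta^{-|\alpha|}\Lambda,\\
\Lambda(y,\zeta)=\sup_{\mathbf K}\Big|E_0\Big[m_{\mathbf K}\prod_i\varphi_i(X_i)\Big]\Big|,
\end{gather*}
the supremum being over the polydisc. The derivative of a Gaussian density in the covariance of two coordinates is its mixed derivative in those coordinates. Therefore
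\[
c_\alpha=\frac1{\alpha!}\prod_PE_0\Big[\partial^{\alpha_P}\prod_{i\in P}\varphi_i(X_i)\Big],
\]
where $\partial^{\alpha_P}$ differentiates in each coordinate of $\xi_P$ once for every factor of $\mathbf K^\alpha$ involving it.

\emph{Step 3: integrability of $\Lambda$.} For $n=3$, $\Lambda\lesssim1$. For $n=4,6$, each half has exactly one index carrying $f'$ or $f''$. Call these $p$ and $p'$; all other factors are $g$ or $g'$. Put $\beta=1+|x_p-x_{p'}|^{-1}$ if $p,p'$ share a block, and $\beta=1$ otherwise. Since $d\geq2$, $\beta$ is locally in $L^{3/2}(dy)$.

We have $1-C(x)^2\gtrsim\min(1,|x|^2)$, so the $E_0$-density of $(X_p,X_{p'})$ is $O(\beta e^{-(t^2+t'^2)/4})$. The factor $e^{|\xi|^2/8}$ only dilates the standard Gaussian law. Hence \eqref{eq:BV} gives
\begin{equation}\label{eq:beta}
E_0\big[|f'(X_p)f'(X_{p'})|e^{|\xi|^2/8}\big]\lesssim\beta.
\end{equation}
For $n=4$ this shows that $\Lambda\lesssim\beta$.

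For $n=6$, let $\mathbf h$ be the $p$-th column of $\Sigma_0$. Its entries are bounded by $1$, they vanish on the other half, and $\mathbf h_p=1$. If $\varphi_p=f''$, the product over this half is
\[
f''(X_p)\,gg=\partial_{\mathbf h}\big(f'(X_p)\,gg\big)-f'(X_p)\,\partial_{\mathbf h}(gg).
\]
In the coordinates $\xi$, the direction $\mathbf h$ has squared length $\mathbf h^T\Sigma_\zeta^{-1}\mathbf h\leq(1-\zeta)^{-1}$. Argue likewise for $p'$. At most one integration by parts for each half, followed by \eqref{eq:beta}, gives $\Lambda\lesssim\beta/(1-\zeta)$.

Alternatively, integrate by parts in $X_p$ and $X_{p'}$, at most four times in all, until $f$ is undifferentiated. This gives $\Lambda\lesssim\lambda^{-2}\lesssim(\det\Sigma_1)^{-2}$. A geometric mean of the two bounds yields
\[
\Lambda\lesssim\beta\,(1-\zeta)^{\varepsilon-1}(\det\Sigma_1)^{-2\varepsilon}.
\]
Small negative powers of a nonzero real analytic function are integrable on compact sets. Taking $\varepsilon$ small and using H\"older's inequality, we obtain
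\[
\int_0^1\!\!\int\chi(y)\big(\Lambda(y,\zeta)+\Lambda(y,0)\big)dy\,d\zeta\lesssim1.
\]

\emph{Step 4: groups.} Fix $y$ and $\alpha$. For a pair of blocks $P,P'$, let $K^{(j)}$ be the product of the $j$ factors of $\mathbf K^\alpha$ that join them. It is a function of $z=z_P-z_{P'}$. If $j\geq5$, call $\chi_{PP'}K^{(j)}$ a \emph{strong link}. If $j\leq4$, write
\[
\chi_{PP'}K^{(j)}=K^{(j)}-(1-\chi_{PP'})K^{(j)}.
\]
Regard the first term as $j$ edges, and the second, which has bounded support, as a strong link. Expand the product over all pairs. Every strong link is
\[
O\big((\eta/2)^j\langle z\rangle^{-5(d-1)/2}\big),
\]
which is integrable on $\R^d$.

Merge blocks connected by strong links into \emph{groups}. In each group choose a spanning tree of strong links, and fix the displacements along it. All factors internal to a group are now constants. The integral of their absolute value over the displacements is $O((\eta/2)^{|\alpha|})$, and $\sum_\alpha|c_\alpha|(\eta/2)^{|\alpha|}\lesssim\Lambda$.

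Thus $I(\zeta)$ is a superposition, of total mass $O(\int\chi\Lambda\,dy)$, of integrals
\begin{equation}\label{eq:skeleton}
\int\prod_vw_v(z_v)\prod_{e=vv'}K_e(z_v-z_{v'})\prod_vdz_v.
\end{equation}
Here $v$ runs over the groups, and $z_v$ is one of the points of $v$. The weight $w_v$ is the indicator that all points of $v$ lie in $B_R$. The edges are bounded in number and include those of $\mathcal E$ between different groups. By \eqref{eq:degree}, a one-point group of degree $q$ occurs only if $a_q\neq0$. Edges between one-point groups of the same half have kernel $C$.

\emph{Step 5: cutting.} Let $n=4$ or $6$. A term in which no group meets both halves, and no edge joins them, does not depend on $\zeta$. It therefore cancels in $I(\zeta)-I(0)$.

In any other term, pin the groups that meet both halves. Assign each edge of $\mathcal E$ to its own half. Assign any other edge to a half that meets both of its endpoints, if there is one. Cut each remaining edge into two legs, using its representation as an integral over $\sigma$. Since $w_v=w_v^2$, the Cauchy--Schwarz inequality in the pinned and leg variables bounds \eqref{eq:skeleton} by a constant times the product of the norms of two open diagrams. The size of a vertex is its number of points in the relevant half, so both diagrams have size $n/2$. Together with Step 3, this proves the first two assertions.

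For $n=3$, the terms with three groups give exactly the sum in \eqref{eq:third}. A term with one group is $O(R^d)$. A term with two groups has a one-point group of some degree $q$ with $a_q\neq0$. It is $O(R^d\gamma_q)$ by Cauchy--Schwarz and Lemma \ref{lem:op}(iii).
\end{proof}

Since $a_0=0$, at most one of $i,j,k$ vanishes in a nonzero term of \eqref{eq:third}. If $k=0$, say, the integral is $\langle T_i1,T_j1\rangle=O(R^d\gamma_i\gamma_j)$. If none vanishes, it is a trace as in Lemma \ref{lem:trace}. Consequently
\begin{gather}
|EF^3|\lesssim\tau\ \text{ if }a_2=0,\qquad|EF^3|\lesssim R^d\ \text{ if }a_2=a_4=0,\label{eq:k3}\\
EF^3=a_2^3\tr T_1^3+\tfrac34a_2^2a_4\|T_21\|_2^2+O(R^{d+1}\ell)\quad\text{for any }f.\label{eq:k3main}
\end{gather}

\section{Upper Bounds}

This section proves Theorem \ref{thm:main}. We may assume $a_0=0$. Let $f_\varepsilon(t)=Ef(e^{-\varepsilon}t+\sqrt{1-e^{-2\varepsilon}}N)$ for $0<\varepsilon\leq1$. These functions are smooth, satisfy \eqref{eq:BV} uniformly, and have coefficients $e^{-q\varepsilon}a_q$. For fixed $R$, their functionals converge to $F$ in every $L^p$, $p<\infty$. Both distances are lower semicontinuous under this convergence. So it suffices to prove the bounds for $f_\varepsilon$ with uniform constants, and we may work in the setting of Section \ref{sec:cluster}. Put $s^2=\var F$.

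\begin{lemma}\label{lem:stein}
Let $\Delta$ be $\Delta_{TV}(F)$ or $\Delta_W(F)$. Then
\[
\Delta\lesssim\frac{\sqrt{\var\Gamma}}{s^2},\qquad
\Delta\lesssim\frac{\var\Gamma}{s^4}+\frac{|EF^3|}{s^3}+\frac{\|Z\|_-}{s^3}\Big(1+\frac{E\|DF\|^2}{s^2}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By homogeneity take $s=1$, so that $E\Gamma=1$. By Stein's method \cite[Chapter 3]{NP12}, $\Delta$ is at most the supremum, over $\psi_1\in C^1$ with $|\psi_1'|\leq2$, of the absolute value of
\[
E[\psi_1'(F)-F\psi_1(F)]=E[\psi_1'(F)(1-\Gamma)].
\]
This gives the first bound. Now solve $\psi_2'(t)-t\psi_2(t)=\psi_1'(t)-E\psi_1'(N)$ with $|\psi_2|+|\psi_2'|\lesssim1$. Using $F=\delta(V)$ once more,
\[
E[\psi_1'(F)(1-\Gamma)]=E[\psi_2'(F)(1-\Gamma)^2]+E[\psi_2(F)Z].
\]
We have $EZ=E[F\Gamma]=\frac12EF^3$. Cauchy--Schwarz in the chaos expansion gives
\[
|\cov(\psi_2(F),Z)|\leq\big(E\psi_2(F)^2+E\|D\psi_2(F)\|^2\big)^{1/2}\|Z\|_-.\qedhere
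\]
\end{proof}

For a small $c>0$, $|C(x)|\leq(1+c|x|^2)^{-(d-1)/4}$. Hence $\int|C|^q\lesssim q^{-d/2}\leq q^{-1}$ for $q\geq5$. Also $s^2\gtrsim R^d$ by \eqref{eq:var}. Therefore
\[
E\|DF\|^2=\sum_qq\,\frac{a_q^2}{q!}\langle T_q1,1\rangle\lesssim s^2+R^d\lesssim s^2.
\]
We now combine Lemma \ref{lem:stein} with \eqref{eq:var}, Propositions \ref{prop:diag} and \ref{prop:cluster}, and \eqref{eq:k3}.

In case (a), $s^2\gtrsim R^{d+1}$ and $\var\Gamma\lesssim R^{d+3}$, so the first bound of the lemma gives $\Delta\lesssim R^{-(d-1)/2}$. In case (b), $s^2\gtrsim R^d\ell$, and the second bound gives
\[
\Delta\lesssim R\tau/s^4+\tau/s^3\lesssim\tau(R^d\ell)^{-3/2}.
\]
If $a_2=a_4=0$, it gives
\[
\Delta\lesssim R^{1-d}\ell_6^{1/2}+\one_{a_1\neq0}R^{-(d+1)/2}+R^{-3d/2}|EF^3|.
\]
Since $|EF^3|\lesssim R^d$, this proves (c). For odd $f$ we have $a_2=a_4=a_6=0$ and $EF^3=0$, which proves (d).\qed

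\section{Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:hermite}]
Take $f=H_q$, and let $\kappa_3,\kappa_4$ be the cumulants of $F/s$. By \cite[Theorem 1.2]{NP15}, along any sequence of unit variance variables in a fixed chaos that converges in law to $N$,
\begin{equation}\label{eq:NP}
\Delta_{TV}\asymp\max(|\kappa_3|,\kappa_4).
\end{equation}
By Theorem \ref{thm:main} this applies to every sequence $R_n\to\infty$, so it holds uniformly for large $R$. By \cite[Lemma 5.2.4]{NP12}, $s^4\kappa_4$ is comparable to $\var\Gamma$. It also dominates a constant times the squared norm of the first contraction, which is $\tr(T_1T_{q-1})^2$.

The upper bounds are contained in Theorem \ref{thm:main}, except for $(q,d)=(6,2)$. In that case $\var\Gamma\lesssim R^3$ and $|EF^3|\lesssim R^2$, so \eqref{eq:NP} gives $O(R^{-1})$.

\emph{Even $q=2k$.} Here $EF^3=(q!/k!)^3\tr T_k^3$ and $s^2=q!\tr T_k^2$. By Cauchy--Schwarz,
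\begin{equation}\label{eq:CS}
\tr T_k^3\geq(\tr T_k^2)^2/\tr T_k\gtrsim s^4R^{-d}.
\end{equation}
Thus $\kappa_3\gtrsim sR^{-d}$, which is the claim unless $q=4$ and $d\leq3$. In those two cases let $\tilde e_p=|B_R|^{-1/2}e^{ip\cdot x}$. For $2/R\leq|p|\leq1$,
\[
\langle T_2\tilde e_p,\tilde e_p\rangle=|B_R|^{-1}\int Q_R(\xi-p)^2\rho_2(\xi)d\xi\gtrsim|p|^{-1},
\]
because $Q_R\gtrsim R^d$ on $B(0,1/R)$. By Plancherel and Jensen's inequality,
\[
\tr T_2^3=\frac{|B_R|}{(2\pi)^d}\int\langle T_2^3\tilde e_p,\tilde e_p\rangle dp\gtrsim R^d\int_{2/R\leq|p|\leq1}|p|^{-3}dp\gtrsim\tau.
\]
Hence $\kappa_3\gtrsim\tau/s^3$, as required.

\emph{Odd $q$.} The positive operator $G=U_1^*T_{q-1}U_1$ on $L^2(\sigma)$ has $\tr G=s^2/q!$ and $\tr G^2=\tr(T_1T_{q-1})^2$. Let $\Pi$ be the projection on spherical harmonics of degree at most $3R$. Its rank is $O(R^{d-1})$. The operator $U_1$ maps a normalized harmonic of degree $m>3R$ to a function with radial profile
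\[
c_d|x|^{-\nu}J_{m+\nu}(|x|)=O\big((R/2)^m/m!\big)=O(2^{-m})\quad\text{on }B_R.
\]
So $\tr G(1-\Pi)\to0$, and $\tr G^2\geq(\tr G\Pi)^2/\operatorname{rank}\Pi\gtrsim s^4R^{1-d}$. Hence $\kappa_4\gtrsim R^{1-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
For $f=\one_{(t,\infty)}$ and $q\geq1$ we have $a_q=H_{q-1}(t)\phi(t)$, where $\phi$ is the Gaussian density. In particular $a_2=t\phi(t)$ and $a_4=(t^2-3)a_2$. The sign function is odd, with $a_3\neq0$. The upper bounds thus follow from Theorem \ref{thm:main}(a) and (d).

For the lower bounds fix $t\neq0$ and center $f$. Then $s^2\asymp R^{d+1}$, by \eqref{eq:var} and Lemma \ref{lem:op}(i). Work first with $f_\varepsilon$, and put $\tilde F=F/s$, $\tilde\Gamma=\Gamma/s^2$ and $\Psi(r)=Ee^{ir\tilde F}$. We know that $\|\tilde\Gamma-1\|_2\lesssim R^{-(d-1)/2}$. The identity $E\tilde F^4=3E[\tilde F^2\tilde\Gamma]$ then gives $\|\tilde F\|_4\lesssim1$. Integration by parts and Taylor's formula yield, for $0<r\leq1$,
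\[
\big(e^{r^2/2}\Psi(r)\big)'=-re^{r^2/2}E[(\tilde\Gamma-1)e^{ir\tilde F}]
=-re^{r^2/2}\big(\tfrac{ir}2\kappa_3+O(r^2R^{-(d-1)/2})\big).
\]
Integrate in $r$ and let $\varepsilon\to0$. For a constant $c$ independent of $r$ and $R$,
\[
\Delta_{TV}(F)\gtrsim|\Psi(r)-e^{-r^2/2}|\gtrsim r^3\big(|\kappa_3|-c\,rR^{-(d-1)/2}\big).
\]
Choosing $r$ small shows that $\Delta_{TV}(F)\gtrsim R^{-(d-1)/2}$ along any set of radii on which $|EF^3|\gtrsim R^{d+2}$.

Formula \eqref{eq:k3main} also passes to the limit $\varepsilon\to0$, and reads
\[
EF^3=a_2^3\Big(\tr T_1^3+\tfrac34(t^2-3)\|T_21\|_2^2\Big)+O(R^{d+1}\ell).
\]
By \eqref{eq:CS}, $\tr T_1^3\gtrsim R^{d+2}$. Also $\|T_21\|_2^2\geq\langle T_21,1\rangle^2/|B_R|\gtrsim R^{d+2}$. The bracket is therefore $\gtrsim R^{d+2}$ when $t^2\geq3$, and it cannot be $o(R^{d+2})$ for two different values of $t^2$.
\end{proof}

\end{document}
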